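\documentclass[pre,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ba}{\boldsymbol{\alpha}}

\begin{document}
\title{Calculating work at any coupling strength: quantum jump trajectories without a master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that the work defined along quantum jump trajectories remains equivalent to the work defined by two energy measurements when the driving and the coupling are arbitrarily strong and the dynamics is non-Markovian. The result holds for a finite reservoir of any spectrum that couples to the system through a random matrix with independent entries. The trajectories record the order and the energies of the jumps, have positive probabilities, and are computed from system operators alone. The total variation distance between the two work distributions has an explicit bound that vanishes as the inverse square root of the level density. For an oscillator reservoir under arbitrary driving, the same trajectories reproduce the whole work distribution with an error of second order in the coupling on the relaxation time scale. The known equivalence for weakly driven master equations is recovered as a limit. The work and heat equalities hold exactly throughout.
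\end{abstract}
\maketitle

{\noindent \it Introduction.}
Two definitions of fluctuating work are in common use for open quantum systems. In the scheme of two energy measurements (TEM), the energies of the system and its reservoir are measured before and after the process, and the work $W_{TEM}$ is their total change~\cite{Kurchan,Esposito,Campisi}. In the scheme of quantum jump trajectories (QJTs), the energies carried by the jumps are added to the energy change of the system to give $W_{QJT}$~\cite{Horowitz,Hekking,Liu2014}. The first scheme is always available but involves the entire reservoir. The second refers only to the system, but it usually presupposes a Lindblad master equation.

Liu~\cite{Liu2016} proved that the two works have the same characteristic function (CF) in weakly driven master equations. He did so by showing that the backward equation for $W_{QJT}$~\cite{Liu2014} is dual to the forward equation for $W_{TEM}$ of Silaev et al.~\cite{Silaev}. Both equations rest on the weak-coupling, Markov, and rotating wave approximations, and he left open whether QJTs exist beyond them.

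The equivalence has since been extended to other Markovian equations~\cite{LiuXi}. For undriven systems, rigorous weak-coupling limit theorems were already available~\cite{DDM}. Beyond the rotating wave approximation, there are master equations with counting fields~\cite{Soret} and error bounds for the reduced state~\cite{Nathan}. Finite reservoirs have been treated at weak coupling~\cite{Suomela,Riera}. At strong coupling, the TEM statistics of noninteracting reservoirs can be computed directly~\cite{Popovic,Mandal,Pellitteri}, and thermodynamic trajectories have been obtained by adding damped auxiliary modes to the system~\cite{Menczel,Bettmann}. Non-Markovian unravelings of the reduced state are reviewed in Ref.~\cite{Settimo}. To my knowledge, no trajectory description built from system operators alone has been proved to give the TEM work at strong coupling.

In this Article, I construct such a description and obtain three results.
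\begin{enumerate}
\item For a finite reservoir with random-matrix coupling, the two works are equivalent at any coupling and driving, up to the finite-size error in Eq.~(\ref{main}).
\item If this reservoir consists of large degenerate bands, the final energy measurement can read out the whole trajectory, Eq.~(\ref{record}).
\item For an oscillator reservoir, the two distributions obey the bound~(\ref{osc}) under arbitrary driving. The equations of Ref.~\cite{Liu2016} emerge when the coupling and the driving are both weak.
\end{enumerate}
Several ingredients are known. Large random matrices are described by self-consistent propagators and by free creation operators~\cite{Wegner,Shlyakhtenko}, and Lebowitz and Pastur~\cite{Lebowitz} solved the reduced dynamics of an undriven two-level system in a random-matrix reservoir. Related equations are used as the noncrossing approximation~\cite{Scarlatella,Erpenbeck}. My expansion in self-avoiding paths is close in spirit to the nonbacktracking expansion of Erd\H{o}s and Knowles~\cite{Erdos}. Amplitudes for a definite set of emitted energies go back to Mollow~\cite{Mollow}. What I add is the jump process, its equivalence with the TEM scheme, and the error bounds.\\

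{\noindent \it Overview of the two definitions.}
With $\hbar=1$, let the total Hamiltonian be
\begin{equation}
H(t)=H_S(t)+H_r+S\otimes R,\qquad 0\le t\le t_f .
\end{equation}
The system is finite dimensional, $S$ is Hermitian with $\|S\|\le1$, and $H_S(t)$ is any piecewise continuous protocol. The reservoir has finitely many levels, $H_r|a\rangle=E_a|a\rangle$, with arbitrary energies. The Hermitian matrix $R$ has independent real or complex entries $R_{ab}$, $a\le b$, which satisfy
\begin{equation}
\Ex R_{ab}=0,\qquad \Ex|R_{ab}|^2=v_{ab},\qquad \Ex|R_{ab}|^4\le\kappa v_{ab}^2
\end{equation}
with a constant $\kappa\ge1$. Here $\Ex$ is the average over $R$. This is a standard model of a chaotic reservoir~\cite{Riera,Lebowitz}. I write
\begin{equation}
\sigma^2=\max_a\sum_b v_{ab},\qquad v_a=\max_b v_{ab},\qquad v_*=\max_a v_a .
\end{equation}
The coupling strength is $\sigma$, and it need not be small. At fixed coupling and bandwidth, $v_*$ is inversely proportional to the level density.

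The first measurement finds the product state $|m,a\rangle$ with an arbitrary probability $p(m,a)$, and the second finds $|n,b\rangle$. The states $|m\rangle$ and $|n\rangle$ form eigenbases of two system Hamiltonians $H_{in}$ and $H_{fin}$, with energies $\varepsilon_m$ and $\varepsilon'_n$. Taking both to be the bare Hamiltonian $H_0$ gives the work of Ref.~\cite{Liu2016}, while taking $H_S(0)$ and $H_S(t_f)$ gives the inclusive work. If $U$ is the propagator of $H(t)$, then
\begin{equation}
P_{TEM}(m,a,n,b)=p(m,a)\,|\langle n,b|U(t_f,0)|m,a\rangle|^2,\qquad
W_{TEM}=\varepsilon'_n-\varepsilon_m+E_b-E_a .
\end{equation}
This work includes the cost of switching the coupling on and off.

I define a trajectory to be a sequence $w=(a_0,a_1,\dots,a_k)$ of reservoir levels, in which the $l$th jump releases the heat $E_{a_l}-E_{a_{l-1}}$. The usual non-Hermitian evolution between jumps is replaced by the system operators $G_a(t,u)$, $t\ge u$, that solve
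\begin{equation}
\label{G}
i\partial_tG_a(t,u)=[H_S(t)+E_a]G_a(t,u)-i\sum_b v_{ab}\int_u^t ds\,S\,G_b(t,s)\,S\,G_a(s,u),\qquad G_a(u,u)=I .
\end{equation}
The Kraus operator of the trajectory is
\begin{equation}
\label{A}
A_w(t,u)=(-i)^k\prod_{l=1}^k\sqrt{v_{a_{l-1}a_l}}\int_{u<t_1<\dots<t_k<t}dt_1\cdots dt_k\;G_{a_k}(t,t_k)\,S\cdots S\,G_{a_0}(t_1,u).
\end{equation}
Its probability and work are
\begin{equation}
\label{P}
P_{QJT}(m,w,n)=p(m,a_0)\,|\langle n|A_w(t_f,0)|m\rangle|^2,\qquad W_{QJT}=\varepsilon'_n-\varepsilon_m+Q_{QJT},
\end{equation}
where $Q_{QJT}$ is the sum of the heats of the jumps. Each jump has a sharp energy, so its time is not recorded and is summed over coherently. Distances between distributions are measured in total variation: $d(P,P')$ is the largest difference between the probabilities that $P$ and $P'$ assign to an event.\\

{\noindent \it The jump process and its backward and forward equations.}
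I first show that Eq.~(\ref{P}) is normalized. Regard the sequences that start at $a$ as the vertices of a tree. Let $wb$ be $w$ with $b$ appended, and let $w^-$ be $w$ with its last entry removed. Place a system vector $\phi_w$ on each vertex and impose
\begin{equation}
\label{tree}
i\partial_t\phi_w=[H_S(t)+E_{a_k}]\phi_w+\sqrt{v_{a_{k-1}a_k}}\,S\phi_{w^-}+\sum_b\sqrt{v_{a_kb}}\,S\phi_{wb},
\end{equation}
where the second term is absent at the root. The hopping operator is $S\otimes(\ell+\ell^\dag)$, with $\ell^\dag|w\rangle=\sum_b\sqrt{v_{a_kb}}\,|wb\rangle$ and $\|\ell\|\le\sigma$. Hence Eq.~(\ref{tree}) has a unitary propagator ${\cal U}_a(t,u)$. For the moment, let $G_a$ denote its root-to-root block.

The branch that starts at $wb$ is a copy of the tree with root $b$, and it is driven only through $\phi_w$. If this branch is empty at time $u$, Duhamel's formula gives
\begin{equation}
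\label{update}
\phi_{wb}(t)=-i\sqrt{v_{a_kb}}\int_u^t ds\,G_b(t,s)\,S\phi_w(s).
\end{equation}
Substituting this into Eq.~(\ref{tree}) at the root yields Eq.~(\ref{G}). That Volterra equation has a unique solution, so the two meanings of $G_a$ agree. Iterating Eq.~(\ref{update}) shows that $A_w(t,u)=\langle w|{\cal U}_a(t,u)|a\rangle$. Unitarity now gives, for $u,u'\le t$,
\begin{equation}
\label{ward}
\sum_{w:\,a_0=a}A_w(t,u)^\dag A_w(t,u')=G_a(u,u'),
\end{equation}
where $G_a(u,u')=G_a(u',u)^\dag$ if $u<u'$. The case $u=u'=0$ is the normalization.

From now on, $\phi_w(t)=A_w(t,0)|m\rangle$, and $\langle\cdots\rangle_t$ is the average with weights $\|\phi_w(t)\|^2$. The commutator of the length $k$ with the hopping operator has norm at most $2\sigma$. Therefore
\begin{equation}
\label{number}
\langle k\rangle_t\le2\sigma t .
\end{equation}

The trajectories can be generated one jump at a time. Let $Z(w)$ be the probability that a trajectory begins with $w$, given $m$ and $a_0$. By Eqs.~(\ref{A}) and~(\ref{ward}),
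\begin{equation}
Z(wb)=v_{a_kb}\int_0^{t_f}\!\!\int_0^{t_f}du\,du'\,\phi_w(u)^\dag S\,G_b(u,u')\,S\phi_w(u'),\qquad
Z(w)=\|\phi_w(t_f)\|^2+\sum_bZ(wb).
\end{equation}
Start from $\phi_{(a_0)}(t)=G_{a_0}(t,0)|m\rangle$. At each step, either stop with the outcome $n$, with probability $|\langle n|\phi_w(t_f)\rangle|^2/Z(w)$, or jump to $b$, with probability $Z(wb)/Z(w)$. After a jump, update the state by Eq.~(\ref{update}) with $u=0$. This is a Markov chain whose state is the current level together with one system vector as a function of time. That function carries all of the memory.

The CF again has a forward and a backward form. Put $\rho_a=\sum_mp(m,a)e^{-i\mu(\varepsilon_m+E_a)}|m\rangle\langle m|$ and $F_b=e^{i\mu(H_{fin}+E_b)}$. Then
\begin{equation}
\label{CF}
\Phi_{QJT}(\mu)=\sum_b{\rm Tr}[F_b\Lambda_b(t_f,t_f)]=\sum_a{\rm Tr}[K_a(0,0)\rho_a],
\end{equation}
where
\begin{align}
\Lambda_b(t,t')&=G_b(t,0)\rho_bG_b(t',0)^\dag+\sum_av_{ab}\int_0^t\!du\int_0^{t'}\!du'\,G_b(t,u)S\Lambda_a(u,u')SG_b(t',u')^\dag,\label{forward}\\
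K_a(t,t')&=G_a(t_f,t)^\dag F_aG_a(t_f,t')+\sum_bv_{ab}\int_t^{t_f}\!du\int_{t'}^{t_f}\!du'\,G_a(u,t)^\dag SK_b(u,u')SG_a(u',t').\label{backward}
\end{align}
Indeed, the $k$th term in the iteration of either equation gives the contribution of the trajectories with $k$ jumps. The iterations converge because $\|G_a\|\le1$.\\

{\noindent \it Proving the equivalence at any coupling.}
The main result is the following. {\it For every protocol, reservoir spectrum, coupling strength, and initial distribution $p$,}
\begin{equation}
\label{main}
d(\Ex P_{TEM},P_{QJT})\le2\delta,\qquad \delta=t_f\sqrt{3v_*(\kappa+1+6\sigma t_f)} .
\end{equation}
Here $P_{QJT}$ is reduced to the variables $(m,a_0,n,a_k)$. The same bound thus holds for the joint distribution of work and heat, and $|\Ex\Phi_{TEM}(\mu)-\Phi_{QJT}(\mu)|\le4\delta$ for every real $\mu$. The equivalence becomes exact as $v_*/\sigma^2\to0$, and it lasts as long as $\sigma t_f\ll(\sigma^2/v_*)^{1/3}$.

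To prove Eq.~(\ref{main}), I fix $m$ and $a_0$ and approximate the total state $\Psi(t)=U(t,0)|m,a_0\rangle$ by a sum over trajectories. Only sequences whose steps all have $v_{ab}>0$ need be considered. Call $w$ self-avoiding (SA) if its entries are distinct, and define
\begin{equation}
\label{ansatz}
\widetilde\Psi(t)=\sum_{w\ {\rm SA}}x_w\,\phi_w(t)\otimes|a_k\rangle,\qquad
x_w=\prod_{l=1}^k\frac{R_{a_la_{l-1}}}{\sqrt{v_{a_la_{l-1}}}} .
\end{equation}
An SA sequence that starts at $a_0$ is determined by its set of undirected edges. Since the entries of $R$ are independent and centered,
\begin{equation}
\label{orth}
\Ex[x_w^*x_{w'}]=\delta_{ww'}.
\end{equation}

Now apply $S\otimes R$ to Eq.~(\ref{ansatz}), which moves the reservoir from $a_k$ to a level $b$. There are three cases.
\begin{itemize}
\item If $b$ is not in $w$, the result is exactly the second term of Eq.~(\ref{tree}) for the vertex $wb$.
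\item If $b=a_{k-1}$, the factor $|R_{a_ka_{k-1}}|^2=v_{a_ka_{k-1}}(1+y_w)$ appears, where $y_w$ has mean zero and variance at most $\kappa-1$. The part without $y_w$ is the contribution of $w$ to the last term of Eq.~(\ref{tree}) for the vertex $w^-$.
\item Any other $b$ closes a loop.
\end{itemize}
The only terms of Eq.~(\ref{tree}) left unmatched are those in which $wb$ is not SA. Hence $[H(t)-i\partial_t]\widetilde\Psi=r_1+r_2-r_3$, where
\begin{align}
r_1&=\sum_{w\ {\rm SA},\,k\ge1}x_{w^-}y_w\sqrt{v_{a_ka_{k-1}}}\,S\phi_w\otimes|a_{k-1}\rangle,\nonumber\\
r_2&=\sum_{w\ {\rm SA}}\ \sum_{0\le l\le k,\ l\ne k-1}x_wR_{a_la_k}\,S\phi_w\otimes|a_l\rangle,\\
r_3&=\sum_{w\ {\rm SA}}x_w\sum_{b\in w}\sqrt{v_{a_kb}}\,S\phi_{wb}\otimes|a_k\rangle .\nonumber
\end{align}

Every random coefficient here is a product of independent centered factors, one for each edge. Coefficients with different edge sets are therefore orthogonal. In $r_1$, all edge sets differ. In $r_2$, an edge set consists of a path and a loop, and it occurs at most twice, once for each orientation of the loop. In $r_3$, I use Eq.~(\ref{orth}) and then the Cauchy--Schwarz inequality on the $k+1$ values of $b$, noting that $k+1$ is the length of $wb$ and that $v_{a_kb}\le v_b$. The results are
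\begin{equation}
\label{res}
\Ex\|r_1\|^2\le(\kappa-1)\langle v_{a_k}\rangle_t,\qquad
\Ex\|r_2\|^2\le2\langle(k+1)v_{a_k}\rangle_t,\qquad
\Ex\|r_3\|^2\le\langle kv_{a_k}\rangle_t .
\end{equation}
Since $\widetilde\Psi(0)=\Psi(0)$ and $U$ is unitary, Duhamel's formula and Minkowski's inequality give
\begin{equation}
\label{norm}
\left(\Ex\|\Psi(t_f)-\widetilde\Psi(t_f)\|^2\right)^{1/2}\le\int_0^{t_f}dt\sqrt{3\langle(\kappa+1+3k)v_{a_k}\rangle_t}\le\delta ,
\end{equation}
where the last step uses Eq.~(\ref{number}).

Finally, take any set of outcomes $(n,b)$, with projector $\Pi$. Let $q$ and $q'$ be its probabilities under $\Ex P_{TEM}$ and $P_{QJT}$. By Eq.~(\ref{orth}), $\Ex\|\Pi\widetilde\Psi(t_f)\|^2$ is the contribution of the SA trajectories to $q'$, so it is at most $q'$. Equation~(\ref{norm}) then gives $\sqrt q\le\sqrt{q'}+\delta$, which implies $q-q'\le2\delta$. Taking the supremum over $\Pi$ and averaging over $(m,a_0)$ proves Eq.~(\ref{main}).

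The middle expression in Eq.~(\ref{norm}) shows that only the levels actually visited matter, so a sparse edge of the spectrum is harmless if it is rarely reached. Moreover, the basis $|n\rangle$ was arbitrary. The state $\sum_w\phi_w\phi_w^\dag$ is therefore within trace distance $2\delta$ of the averaged reduced state, which means that the trajectories also unravel the dynamics.

For Gaussian entries, the average over $R$ can be removed. Let $f$ be a real function of the outcomes with $|f|\le1$. Its mean under $P_{TEM}$ changes by at most $2t_f\|R-R'\|$ when $R$ is replaced by $R'$. This mean is thus a Lipschitz function of the underlying standard normal variables, with constant $L=2t_f\sqrt{2v_*}$. Such a function deviates from its average by more than $x$ with probability at most $2e^{-x^2/2L^2}$~\cite{Ledoux}. Hence, for a single reservoir, the TEM and QJT means of $f$ differ by more than $4\delta+x$ with probability at most $2\exp[-x^2/(16v_*t_f^2)]$.\\

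{\noindent \it Microscopic basis for a single trajectory.}
The intermediate entries of $w$ might seem to be mere summation indices. In fact, a large reservoir stores them. Suppose that $H_r$ has a fixed finite set of degenerate bands $\alpha$, with $Nd_\alpha$ levels each. Let $v_{ab}=V_{\alpha\alpha'}/N$ for $a\in\alpha$ and $b\in\alpha'$, and keep $V$, $d_\alpha$, and $\kappa$ fixed. The entries need not be Gaussian.

In this case $G_a$ depends only on the band of $a$. If $w$ visits the bands $\ba=(\alpha_0,\dots,\alpha_k)$, Eq.~(\ref{A}) gives
\begin{equation}
\phi_w=N_{\ba}^{-1/2}\phi_{\ba},\qquad N_{\ba}=\prod_{l=1}^kNd_{\alpha_l},
\end{equation}
where $\phi_{\ba}$ is independent of $N$, and $\|\phi_{\ba}\|^2$ is the probability of the band sequence $\ba$.

{\it There are mutually orthogonal vectors $e_{\ba}$ in the bands $\alpha_k$, each normalized or zero, which depend on $R$ and $a_0$ but not on the system, the protocol, or $t_f$, such that}
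\begin{equation}
\label{record}
\Big\|\Psi(t_f)-\sum_{\ba}\phi_{\ba}(t_f)\otimes e_{\ba}\Big\|\longrightarrow0\quad\mbox{\it in probability as }N\to\infty .
\end{equation}
The proof is in Appendix I. The nonzero $e_{\ba}$ can be completed to an eigenbasis of $H_r$, and a measurement in this basis is an admissible second energy measurement. With probability tending to one, its outcome is a whole sequence of jumps. The sequence is distributed as in Eq.~(\ref{P}) in the limit, and it leaves the system in the pure state proportional to $\phi_{\ba}(t_f)$. The two works are then defined in the same experiment, and $W_{QJT}=W_{TEM}$ in each run.\\

{\noindent \it Oscillator reservoirs and the weakly driven limit.}
For an ideal reservoir of infinite heat capacity, the level label is a continuous energy, and $\sum_bv_{ab}$ is replaced by $\int d\omega\,\gamma(\omega)/2\pi$ with $\omega=E_b-E_a$. Here $\gamma\ge0$ is integrable and satisfies $\gamma(-\omega)=e^{-\beta\omega}\gamma(\omega)$. A trajectory is a sequence $(\omega_1,\dots,\omega_k)$. The tree construction is unchanged, and $G_a(t,u)=e^{-iE_a(t-u)}G(t,u)$, where
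\begin{equation}
i\partial_tG(t,u)=H_S(t)G(t,u)-i\int_u^tds\,C(t-s)\,S\,G(t,s)\,S\,G(s,u),\qquad
C(t)=\int\frac{d\omega}{2\pi}\gamma(\omega)e^{-i\omega t}.
\end{equation}

I compare these trajectories with the exact TEM statistics of a thermal oscillator reservoir, in which $R$ is linear in the oscillator coordinates and $\langle R(t)R(0)\rangle=C(t)$. Following Nathan and Rudner~\cite{Nathan}, I introduce
\begin{equation}
g(t)=\int\frac{d\omega}{2\pi}\sqrt{\gamma(\omega)}\,e^{-i\omega t},\qquad
\Gamma=\Big(\int|g(t)|\,dt\Big)^2,\qquad
\tau=\frac{\int|t\,g(t)|\,dt}{\int|g(t)|\,dt}.
\end{equation}
I assume that the rate $\Gamma$ and the correlation time $\tau$ are finite, as they are for an Ohmic reservoir at positive temperature with a Gaussian cutoff. {\it For every protocol and every $t_f$, the joint distributions of $m$, $n$, and the heat satisfy}
\begin{equation}
\label{osc}
d(P_{TEM},P_{QJT})\le16\,\Gamma^2\tau\,t_f .
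\end{equation}
The proof is in Appendix II. The bound does not depend on the dimension of the system, its level spacings, or the strength and speed of the driving.

If $\gamma$ is proportional to $\lambda^2$, the error is $O(\lambda^2)$ over a relaxation time, and it remains small for $t_f\ll\lambda^{-4}$. The trajectories of Ref.~\cite{Liu2016} cannot achieve this. Their work takes values in a countable set, whereas $W_{TEM}$ has a density whenever at least one quantum is exchanged. The total variation distance between those two distributions is therefore at least the probability of an exchange. Equation~(\ref{osc}) controls the widths and shapes of the peaks as well as their weights.

The earlier equivalence is recovered at fixed $\mu$. Let $H_{in}=H_{fin}=H_0$ and $H_S(t)=H_0+H_1(t)$, with $\sup_t\|H_1(t)\|=O(\lambda^2)$ and $t_f=O(\lambda^{-2})$. Let $\rho_0$ be the initial system state, diagonal in the basis $|m\rangle$, and let $S(\omega)$ be the components of $S$ with $[H_0,S(\omega)]=-\omega S(\omega)$. Appendix III shows that
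\begin{equation}
\label{limit}
\Phi_{QJT}(\mu)={\rm Tr}[e^{i\mu H_0}\hat\rho(t_f)]+O(\lambda^2),
\end{equation}
where $\hat\rho(0)=e^{-i\mu H_0}\rho_0$ and
\begin{equation}
\label{silaev}
\partial_t\hat\rho=-i[H_0+H_{LS}+H_1(t),\hat\rho]+\sum_\omega\gamma(\omega)\Big[e^{i\mu\omega}S(\omega)\hat\rho S^\dag(\omega)-\frac12\{S^\dag(\omega)S(\omega),\hat\rho\}\Big].
\end{equation}
This is the forward equation of Refs.~\cite{Silaev,Liu2016} with the Lamb shift $H_{LS}$ retained. By Eq.~(\ref{osc}), Eq.~(\ref{limit}) also holds for the microscopic $\Phi_{TEM}$.\\

{\noindent \it The equalities of the work and heat.}
The new trajectories are exactly reversible. Let $\Theta$ be the time-reversal operator of the system. The reversed process, marked by a bar, has $\bar H_S(t)=\Theta H_S(t_f-t)\Theta^{-1}$, $\bar S=\Theta S\Theta^{-1}$, the same reservoir parameters, and the measured states $\Theta|n\rangle$ and $\Theta|m\rangle$. The hopping coefficients in Eq.~(\ref{tree}) are real, so $\bar G_a(t_f-u,t_f-t)=\Theta G_a(t,u)^\dag\Theta^{-1}$. Since $v_{ab}=v_{ba}$, Eq.~(\ref{A}) gives
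\begin{equation}
\bar A_{\bar w}(t_f,0)=\Theta A_w(t_f,0)^\dag\Theta^{-1},\qquad \bar w=(a_k,\dots,a_0).
\end{equation}
If both processes start from canonical product states at inverse temperature $\beta$, it follows that
\begin{equation}
\label{crooks}
P_{QJT}(m,w,n)=e^{\beta(W_{QJT}-\Delta F)}\,\bar P_{QJT}(n,\bar w,m),
\end{equation}
where $\Delta F$ is the difference between the free energies of $H_{fin}$ and $H_{in}$. For the ideal reservoir, the factor $e^{\beta Q_{QJT}}$ comes instead from $\prod_l\gamma(\omega_l)=e^{\beta Q_{QJT}}\prod_l\gamma(-\omega_l)$, and the result is the same.

Summing over the trajectories gives the Jarzynski equality $\langle e^{-\beta W_{QJT}}\rangle=e^{-\beta\Delta F}$. If the system starts in the maximally mixed state, the same argument with $H_{in}=H_{fin}=0$ gives $\langle e^{-\beta Q_{QJT}}\rangle=1$. The heat equality of Ref.~\cite{Liu2016} therefore holds at every coupling strength and for a finite reservoir.\\

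{\noindent \it Conclusion.}
For reservoirs with random-matrix coupling, I have shown that QJTs exist beyond the weak-coupling and Markov approximations and that their work is equivalent to the TEM work. This answers the question left open in Ref.~\cite{Liu2016} for that class of reservoirs. For oscillator reservoirs, the same trajectories remove the restriction to weak driving and strengthen the equivalence to a bound on the entire distribution.

Two limitations remain. First, the trajectories have no jump times. They can be read out at the end of the process, but I have not shown that they can be monitored while it runs. Second, Eq.~(\ref{osc}) is informative only when $\Gamma^2\tau t_f$ is small, so it does not cover strongly coupled oscillator reservoirs. Correlated matrix elements, such as those of a local operator in a many-body reservoir, also lie outside Eq.~(\ref{main}).

\section*{Appendix I: Proof of Eq.~(\ref{record})}
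Consider only band sequences whose steps all have $V_{\alpha\alpha'}>0$. Equation~(\ref{ansatz}) can be written as
\begin{equation}
\widetilde\Psi=\sum_{\ba}\phi_{\ba}\otimes|\ba\rangle,\qquad
|\ba\rangle=N_{\ba}^{-1/2}\sum_{w\in\ba,\ w\ {\rm SA}}x_w|a_k\rangle .
\end{equation}
Fix $\ba$ and $\ba'$, with $k$ and $k'$ jumps. A fraction $1-O(1/N)$ of the sequences in $\ba$ are SA, so Eq.~(\ref{orth}) gives $\Ex\langle\ba|\ba'\rangle=\delta_{\ba\ba'}+O(1/N)$.

The second moment $\Ex|\langle\ba|\ba'\rangle|^2$ is $(N_{\ba}N_{\ba'})^{-1}$ times a sum of terms $\Ex[x^*_{w_1}x_{w_2}x_{w_3}x^*_{w_4}]$. Here $w_1,w_3\in\ba$ and $w_2,w_4\in\ba'$ are SA, the paths $w_1,w_2$ have a common end point, and so do $w_3,w_4$. A term vanishes unless each edge occurs at least twice. The union of the four paths is then a connected graph with at most $k+k'$ edges. No edge occurs more than four times, so the term is bounded by $\kappa^{k+k'}$.

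Graphs with fewer than $k+k'$ vertices besides $a_0$ contribute $O(1/N)$ in total. In the remaining case, the graph is a tree and each edge occurs exactly twice. An SA path in a tree is determined by its end points, so $w_1=w_2$ and $w_3=w_4$. This requires $\ba=\ba'$, and the term then equals one. There are $N_{\ba}^2[1+O(1/N)]$ such terms. Thus
\begin{equation}
\Ex|\langle\ba|\ba'\rangle-\delta_{\ba\ba'}|^2=O(1/N).
\end{equation}

Apply the Gram--Schmidt procedure to the $|\ba\rangle$ in order of increasing length, and put $e_{\ba}=0$ whenever a vector depends linearly on its predecessors. Each $e_{\ba}$ lies in the band $\alpha_k$, and $\|e_{\ba}-|\ba\rangle\|\to0$ in probability for each fixed $\ba$. There are finitely many sequences with $k\le k_0$. By Eqs.~(\ref{number}) and~(\ref{orth}), the longer ones contribute at most $2\sigma t_f/k_0$ in mean square to each of $\sum\phi_{\ba}\otimes|\ba\rangle$ and $\sum\phi_{\ba}\otimes e_{\ba}$. Also, $\delta=O(N^{-1/2})$ in Eq.~(\ref{norm}). Letting first $N\to\infty$ and then $k_0\to\infty$ proves Eq.~(\ref{record}).

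\section*{Appendix II: Proof of Eq.~(\ref{osc})}
I fix $m$ and work in the interaction picture, where $\|S(t)\|\le1$. Each energy $\omega$ is Fourier transformed to a variable $u$, so that the energy generates translations of $u$. Put $g_t(u)=g(u-t)$, for which $\langle g_t,g_s\rangle=C(t-s)$. Define
\begin{equation}
h_t(u)=\int_0^t|g(u-s)|\,ds,\qquad h=h_{t_f}.
\end{equation}
Then $h\le\sqrt\Gamma$ and $\int h^2du\le\Gamma t_f$.

{\it The two states.} A bosonic Fock vector is a function $\Psi(X)$ of finite sets $X\subset\mathbb R$, with values in the system space. The annihilation operator is $[c(u)\Psi](X)=\Psi(X\cup\{u\})$. Let $U_B$ be generated by $H_B(t)=S(t)\otimes[c^\dag(g_t)+c(g_t)]$, and let $\Psi_B(t)$ evolve from $|m\rangle$ times the vacuum.

The TEM distribution is the joint distribution of $n$ and the generator of rigid translations of $X$ in $\Psi_B(t_f)$. This is the thermofield representation~\cite{Mandal}. To verify it, note that in the Dyson series of the CF the factors $e^{\pm i\mu H_r}$ only shift the times of the couplings on the ket by $\mu$. Wick's theorem expresses every term through $C$, and the vacuum field gives the same terms.

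The tree state is a function $\phi(t;\xi)$ of finite sequences $\xi=(u_1,\dots,u_k)$, which need not be increasing. Its Hamiltonian is $S(t)\otimes[\ell^\dag(g_t)+\ell(g_t)]$, where
\begin{equation}
[\ell^\dag(g_t)\phi](\xi,u)=g_t(u)\phi(\xi),\qquad [\ell(g_t)\phi](\xi)=\int du\,g_t^*(u)\phi(\xi,u).
\end{equation}
The heat again generates rigid translations. Let $\Xi(t)$ be the restriction of $\phi(t)$ to increasing sequences, viewed as a bosonic vector. Let $\Pi$ be the projector of an event for $n$ and the heat. Rigid translations preserve the set of increasing sequences, so
\begin{equation}
\label{lower}
\langle\Xi(t_f),\Pi\,\Xi(t_f)\rangle\le P_{QJT}(\Pi).
\end{equation}
By their Dyson series, all these states have finite moments of every order in the number of quanta, which justifies the operations below.

{\it Removing quanta.} Equation~(\ref{A}) gives
\begin{equation}
\phi(t;\xi_1,u,\xi_2)=-i\int_0^tds\,g(u-s)A_{\xi_2}(t,s)S(s)\phi(s;\xi_1),
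\end{equation}
where $\int d\xi\,A_\xi^\dag A_\xi=I$ and the integral includes the sum over lengths. By Minkowski's inequality, the $L^2$ norm of this function over $(\xi_1,\xi_2)$ is at most $h_t(u)$. Applying the formula twice shows that the norm of $\phi(t;\xi_1,u,\xi_2,u',\xi_3)$ over the three sequences is at most $h_t(u)h_t(u')$. In particular,
\begin{equation}
\label{remove}
\|c(u)\Xi(t)\|\le h_t(u),\qquad \|c(u)c(u')\Xi(t)\|\le h_t(u)h_t(u').
\end{equation}

For the bosonic evolution, the Heisenberg equation gives
\begin{equation}
c(u)U_B(t,t')=U_B(t,t')c(u)-i\int_{t'}^tds\,g_s(u)U_B(t,s)S(s)U_B(s,t').
\end{equation}
Let $\|\chi\|\le1$, $\nu_1(u)=\|c(u)\chi\|$, and $\nu_2(u,u')=\|c(u)c(u')\chi\|$. For any $t,t'\in[0,t_f]$, the vector $\chi_t=U_B(t,t')\chi$ therefore satisfies
\begin{align}
\|c(u)\chi_t\|&\le\nu_1(u)+h(u),\nonumber\\
\|c(u)c(u')\chi_t\|&\le\nu_2(u,u')+h(u)\nu_1(u')+h(u')\nu_1(u)+h(u)h(u').\label{pull}
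\end{align}
Taking $\chi$ to be the initial state shows that $\Psi_B(t_f)$ also obeys Eq.~(\ref{remove}), with $t=t_f$.

From now on, $\chi$ is $\Pi\Psi_B(t_f)$ or $\Pi\,\Xi(t_f)$, and $t'=t_f$. The number of quanta is invariant under rigid translations. So is the number of pairs whose separation lies in a given Borel set. Both numbers commute with $\Pi$, so applying $\Pi$ cannot increase their expectations. Hence
\begin{equation}
\label{test}
\int du\,\nu_1(u)^2\le\Gamma t_f,\qquad \int du\,\nu_2(u,u+z)^2\le\Gamma^2t_f\quad\mbox{for almost every }z>0 .
\end{equation}

{\it The residual.} Let $r(t)=[H_B(t)-i\partial_t]\Xi(t)$. It vanishes on the empty set. For a nonempty set $X$ with largest point $u'$, comparing the two Hamiltonians gives
\begin{equation}
r(t;X)=S(t)\Big\{\sum_{u\in X,\ u<u'}g_t(u)\,\Xi(X\setminus\{u\})+\int_{-\infty}^{u'}du\,g_t^*(u)\big[\Xi(X\cup\{u\})-\phi(X,u)\big]\Big\}.
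\end{equation}
In $\phi(X,u)$, the points of $X$ are listed in increasing order and $u$ is appended. I pair this with $\chi_t$, single out the points $u$ and $u'$, and apply the Cauchy--Schwarz inequality to the remaining points. The bounds on removing quanta give
\begin{equation}
|\langle\chi_t,r(t)\rangle|\le\int_{u<u'}du\,du'\,|g_t(u)|\,h_t(u')\Big[\|c(u)c(u')\chi_t\|+2h(u)\|c(u')\chi_t\|\Big].
\end{equation}
Duhamel's formula and Eq.~(\ref{pull}) then yield
\begin{equation}
\label{weak}
|\langle\chi,\Psi_B(t_f)-\Xi(t_f)\rangle|\le\int_0^\infty dz\int du\,B(u,u+z)M(u,u+z),
\end{equation}
where
\begin{align}
B(u,u')&=\int_0^{t_f}dt\,|g_t(u)|\,h_t(u'),\nonumber\\
M(u,u')&=\nu_2(u,u')+h(u')\nu_1(u)+3h(u)\nu_1(u')+3h(u)h(u').
\end{align}

By Eq.~(\ref{test}), the $L^2$ norm of $M(u,u+z)$ in $u$ is at most $8\Gamma\sqrt{t_f}$. A change of variables gives
\begin{equation}
B(u,u+z)\le\iint_{y'-y>z}dy\,dy'\,|g(y)g(y')|\,\mathbf 1(0\le u-y\le t_f).
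\end{equation}
Its $L^2$ norm in $u$ is at most $\sqrt{t_f}\iint_{y'-y>z}dy\,dy'\,|g(y)g(y')|$. The integral of this norm over $z>0$ is at most
\begin{equation}
\frac{\sqrt{t_f}}2\iint dy\,dy'\,|y-y'|\,|g(y)g(y')|\le\Gamma\tau\sqrt{t_f}.
\end{equation}
The right-hand side of Eq.~(\ref{weak}) is thus at most $8\Gamma^2\tau t_f$. Using both choices of $\chi$ and Eq.~(\ref{lower}), I obtain at time $t_f$
\begin{equation}
P_{TEM}(\Pi)-P_{QJT}(\Pi)\le\langle\Pi\Psi_B,\Psi_B-\Xi\rangle+\langle\Psi_B-\Xi,\Pi\,\Xi\rangle\le16\,\Gamma^2\tau t_f .
\end{equation}
Taking the supremum over events and averaging over $m$ proves Eq.~(\ref{osc}).

\section*{Appendix III: Proof of Eq.~(\ref{limit})}
I use the diagram estimate familiar from weak-coupling limits~\cite{Davies}. Since $\ell(g_t)\ell^\dag(g_s)=C(t-s)$, the Dyson series of $\Phi_{QJT}$ is a sum over the noncrossing pairings of the couplings along the ket and bra. In the interaction picture, an isolated pair at times $s<t$ acts on a system operator $Y$ as
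\begin{equation}
{\cal P}(t,s)Y=-C(t-s)S(t)S(s)Y-C(s-t)YS(s)S(t)+C(s-t-\mu)S(t)YS(s)+C(t-s-\mu)S(s)YS(t).
\end{equation}
Let $f(t-s)$ be the sum of the moduli of the four coefficients. Put $f_0=\int_0^\infty f(y)\,dy$ and $f_1=\int_0^\infty yf(y)\,dy$. Both are $O(\lambda^2)$ at fixed $\mu$, because $\int|C|\,dt\le\Gamma$ and $\int|tC|\,dt\le2\Gamma\tau$.

Diagrams whose intervals $[s,t]$ are disjoint are all noncrossing, and they are time-ordered products of the ${\cal P}(t,s)$. The same diagrams occur in the series solution of
\begin{equation}
\label{redfield}
\partial_tY(t)=\int_0^tds\,{\cal P}(t,s)Y(t),\qquad Y(0)=e^{-i\mu H_0}\rho_0 .
\end{equation}
In either series, every other diagram has an interval that contains the left end of another interval. These two intervals have total weight at most $f_0f_1t_f$, and all remaining pairs have weight at most $e^{f_0t_f}$. The two series therefore differ by at most $2f_0f_1t_fe^{f_0t_f}=O(\lambda^2)$.

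Next, extend the integral in Eq.~(\ref{redfield}) to $-\infty$, and evolve $S(s)$ back from time $t$ with $H_0$ instead of $H_S$. The time integral of the norm of the resulting change in the generator is at most $f_1(1+2t_f\sup_t\|H_1(t)\|)=O(\lambda^2)$. In the interaction picture of $H_0$, the new generator has norm $O(\lambda^2)$, so its propagator is bounded and has an $O(\lambda^2)$ derivative.

This generator consists of the drive, the secular terms, and finitely many terms that oscillate at fixed nonzero frequencies with constant $O(\lambda^2)$ coefficients. One integration by parts in Duhamel's formula bounds the effect of the oscillating terms by $O(\lambda^2+\lambda^4t_f)=O(\lambda^2)$. In the secular terms, the last two contributions to ${\cal P}$ combine into $\int dy\,C(y-\mu)e^{i\omega y}=e^{i\mu\omega}\gamma(\omega)$. The first two give the anticommutator and
\begin{equation}
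H_{LS}=\sum_\omega S^\dag(\omega)S(\omega)\,{\rm Im}\int_0^\infty dy\,C(y)e^{i\omega y}.
\end{equation}
Returning to the Schr\"odinger picture gives Eqs.~(\ref{limit}) and~(\ref{silaev}).

\begin{thebibliography}{99}
\bibitem{Kurchan} J. Kurchan, arXiv:cond-mat/0007360.
\bibitem{Esposito} M. Esposito, U. Harbola, and S. Mukamel, Rev. Mod. Phys. {\bf 81}, 1665 (2009).
\bibitem{Campisi} M. Campisi, P. H\"anggi, and P. Talkner, Rev. Mod. Phys. {\bf 83}, 771 (2011).
\bibitem{Horowitz} J. M. Horowitz, Phys. Rev. E {\bf 85}, 031110 (2012).
\bibitem{Hekking} F. W. J. Hekking and J. P. Pekola, Phys. Rev. Lett. {\bf 111}, 093602 (2013).
\bibitem{Liu2014} F. Liu, Phys. Rev. E {\bf 89}, 042122 (2014).
\bibitem{Liu2016} F. Liu, ``Calculating work in weakly driven quantum master equations: Backward and forward equations,'' Phys. Rev. E {\bf 93}, 012127 (2016).
\bibitem{Silaev} M. Silaev, T. T. Heikkil\"a, and P. Virtanen, Phys. Rev. E {\bf 90}, 022103 (2014).
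\bibitem{LiuXi} F. Liu and J. Xi, Phys. Rev. E {\bf 94}, 062133 (2016).
\bibitem{DDM} J. Derezi\'nski, W. De Roeck, and C. Maes, J. Stat. Phys. {\bf 131}, 341 (2008).
\bibitem{Soret} A. Soret, V. Cavina, and M. Esposito, Phys. Rev. A {\bf 106}, 062209 (2022).
\bibitem{Nathan} F. Nathan and M. S. Rudner, Phys. Rev. B {\bf 102}, 115109 (2020).
\bibitem{Suomela} S. Suomela, A. Kutvonen, and T. Ala-Nissila, Phys. Rev. E {\bf 93}, 062106 (2016).
\bibitem{Riera} A. Riera-Campeny, A. Sanpera, and P. Strasberg, PRX Quantum {\bf 2}, 010340 (2021).
\bibitem{Popovic} M. Popovic, M. T. Mitchison, A. Strathearn, B. W. Lovett, J. Goold, and P. R. Eastham, PRX Quantum {\bf 2}, 020338 (2021).
\bibitem{Mandal} S. P. Mandal, M. Pandit, K. Mahadeviya, M. T. Mitchison, and J. Prior, arXiv:2504.10631.
\bibitem{Pellitteri} G. Pellitteri, V. Giovannetti, and V. Cavina, arXiv:2602.21190.
\bibitem{Menczel} P. Menczel, K. Funo, M. Cirio, N. Lambert, and F. Nori, arXiv:2401.11830.
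\bibitem{Bettmann} L. P. Bettmann, M. J. Kewming, G. T. Landi, J. Goold, and M. T. Mitchison, arXiv:2404.06426.
\bibitem{Settimo} F. Settimo and J. Piilo, arXiv:2605.07797.
\bibitem{Wegner} F. J. Wegner, Phys. Rev. B {\bf 19}, 783 (1979).
\bibitem{Shlyakhtenko} D. Shlyakhtenko, Int. Math. Res. Not. {\bf 1996}, 1013 (1996).
\bibitem{Lebowitz} J. L. Lebowitz and L. Pastur, J. Phys. A {\bf 37}, 1517 (2004).
\bibitem{Scarlatella} O. Scarlatella and M. Schir\`o, arXiv:2107.05553.
\bibitem{Erpenbeck} A. Erpenbeck, E. Gull, and G. Cohen, Phys. Rev. B {\bf 103}, 125431 (2021).
\bibitem{Erdos} L. Erd\H{o}s and A. Knowles, Commun. Math. Phys. {\bf 303}, 509 (2011).
\bibitem{Mollow} B. R. Mollow, Phys. Rev. A {\bf 12}, 1919 (1975).
\bibitem{Ledoux} M. Ledoux, {\it The Concentration of Measure Phenomenon} (American Mathematical Society, Providence, 2001).
\bibitem{Davies} E. B. Davies, Commun. Math. Phys. {\bf 39}, 91 (1974).
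\end{thebibliography}

\end{document}
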